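\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand\E{\mathbb{E}}
\newcommand\p{\mathbb{P}}
\newcommand\R{\mathbb{R}}
\newcommand\Eo{\E_0^{(n)}}
\newcommand\po{p_0^{(n)}}
\newcommand\pt{p_\theta^{(n)}}
\newcommand\A[1]{\ensuremath{\boldsymbol{A_{#1}}}}

\title{The exact price of adaptation for sieve priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sieve priors truncate a series with independent coefficients at a random level. The general theorem of Arbel, Gayraud and Rousseau shows that they adapt to Sobolev smoothness $\beta$ up to two logarithmic factors. We determine how much of this loss is necessary. We prove a contraction theorem with no additional factor and an explicit constant, and apply it to density estimation, regression and white noise for every $\beta>0$. A single sieve prior, independent of $n$, contracts at the rate $(\log\log n/n)^{\beta/(2\beta+1)}$. In the white noise model this is optimal for almost every $\beta$, constant included, among all sieve priors that do not depend on $n$. More generally, the best constant over a set of smoothness values is determined by the packing dimension of that set, and the minimax rate can be attained on the set if and only if it is countable.
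\end{abstract}

\section{Introduction}

Series expansions with a random number of terms are among the simplest priors of Bayesian nonparametrics, and their frequentist behaviour has been studied since \citet{Zhao} and \citet{SW}. Consider dominated models $P_\theta^{(n)}$ with densities $\pt$, indexed by a set $\Theta\subset l^2$ which contains the spaces $\Theta_k=\R^k$ of sequences vanishing after rank $k$. The data $X^n$ are drawn from $P_{\theta_0}^{(n)}$. A \emph{sieve prior} is a mixture
\begin{equation}\label{eq:sieve}
\Pi=\sum_{k\ge1}\pi(k)\Pi_k,\qquad \Pi_k=G_1\otimes\cdots\otimes G_k\ \text{ on }\Theta_k,
\end{equation}
where $\pi$ is a distribution on the integers and the $G_j$ are distributions on $\R$. We call it \emph{fixed} when it does not depend on $n$. We study the rate at which the posterior $\Pi(\,\cdot\,|X^n)$ contracts around $\theta_0$ in a semimetric $d_n$, in particular over the Sobolev balls
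\[
\Theta_\beta(L_0)=\Big\{\theta:\ \sum_{j\ge1}j^{2\beta}\theta_j^2\le L_0\Big\},\qquad \beta>0,\ L_0>0 .
\]

\citet{AGR}, hereafter AGR, take $G_j$ with density $g(\cdot/\tau_j)/\tau_j$, where $g$ is bounded with tails of exponential type, and $\log(1/\pi(k))\asymp kL(k)$, where $L\le\log$ is slowly varying. Their Theorem~1 gives, in a general model, the rate
\begin{equation}\label{eq:agr}
\Big(\frac{\log n}{L(n)}\Big)^{1/2}\epsilon_n,\qquad\text{with }\ \epsilon_n\asymp\Big(\frac{\log n}{n}\Big)^{\beta/(2\beta+1)}\ \text{ on }\Theta_\beta(L_0),\ \beta>1/2 .
\end{equation}
The minimax rate is $n^{-\beta/(2\beta+1)}$, so there are two losses.

The first factor in (\ref{eq:agr}) also appears in \citet{SG}. \citet{NP} meet it in conditional density estimation and note the absence of a matching lower bound. \citet{RS20} remove it, for $\pi$ between the Poisson and geometric laws, under an upper bound on the prior mass of $d_n$-balls; their log-linear density example has $\beta>1/2$. See also the oracle inequalities of \citet{Han}. The logarithm inside $\epsilon_n$ is harder to remove. For a regular $g$ it is the BIC penalty, and the lower bounds of \citet{RS17} show that it is not an artefact of the proofs. Exact rates have been obtained over discrete sets of smoothness values \citep{BG,Scr,GLV}. Over a continuum, \citet{GZ} and \citet{HRS} obtain them with priors that make the coefficients dependent within blocks. The density result of \citet{GZ} requires $\beta>1/2$ and a prior conditioned on an $l^1$ ball. Heavy-tailed product priors adapt up to powers of $\log n$ \citep{AC,ACE}, and \citet{Cai} shows that separable estimators cannot avoid such a penalty. To our knowledge, the best adaptive rate available in the class (\ref{eq:sieve}) was not known.

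The objective of this paper is to find that rate. We first prove a general theorem without the factor $\log n/L(n)$ and with an explicit constant. It replaces the Lipschitz condition of AGR by two weak comparisons between $d_n$ and the $l^2$ norm, and a counterexample shows that some such change is necessary. We verify these comparisons in the log-linear density model for all $\beta>0$, with no truncation of the prior. The theorem allows $g$ to be unbounded. With $\tau_j=1$, a geometric $\pi$ and a suitable pole of $g$ at the origin, the rate (\ref{eq:agr}) becomes
\begin{equation}\label{eq:new}
\Big(\frac{\log\log n}{n}\Big)^{\beta/(2\beta+1)}\qquad\text{for all }\beta>0 .
\end{equation}

It is natural to hope that a better fixed sieve prior would attain the minimax rate. We prove that this is false. In the white noise model, whatever $\pi$ and the $G_j$, the minimax rate is attained for at most countably many $\beta$, and neither (\ref{eq:new}) nor its constant can be improved for almost every $\beta$. The reason is that the $j$th coefficient must be prepared for each of the magnitudes $j^{-\beta-1/2}$. There are about $\log j$ of them, and independence forces every coefficient to pay $\log\log j$ for the choice.

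The paper is organized as follows. Section~\ref{sec:general} contains the general theorem, its consequences for adaptation, and the density and regression examples. Section~\ref{sec:wn} gives the exact constant and the lower bound in the white noise model, and a lower bound on the rate in the density model. Proofs are in the Appendix.

\subsection*{Notations}
We write $\po$, $\p_0^{(n)}$ and $\Eo$ for the density, probability and expectation under $\theta_0$, and $\theta_{0k}$ for the projection of $\theta_0$ on $\Theta_k$; under a sum over $j$, $\theta_{0j}$ is a coordinate. The $l^2$ and $L^2$ norms are denoted by $\|\cdot\|_2$, and $\|\cdot\|_{2,k}$ involves only the first $k$ coordinates. The semimetric $d_n$ satisfies the triangle inequality. The Kullback-Leibler divergence is $K$, and $V_{m,0}(p,p')=\int p\,|\log(p/p')-K(p,p')|^m$. Cubes have their edges parallel to the axes. For $\theta^*\in\Theta_k$, $\rho_{\theta^*,k}$ is the uniform distribution on $\theta^*+[-n^{-1/2},n^{-1/2}]^k$. The letter $C$ denotes a constant that may change from line to line.

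\section{General case}\label{sec:general}

Let $\epsilon_n>0$ satisfy $n\epsilon_n^2\to\infty$, let $k_n$ be integers and let $Q>0$. Set
\[
\Theta_k(Q)=\{\theta\in\Theta_k:\|\theta\|_2\le n^Q\},\qquad B_k(r)=\{\theta\in\Theta_k(Q):d_n(\theta,\theta_0)\le r\},
\]
and $\omega_{j,n}=\sup_{y}G_j([y,y+n^{-1/2}])$.

\subsection{Assumptions}

The following conditions are required for large $n$, with constants $m\ge2$, $C_0,c_1,c_2>0$, $D\ge1$, $\zeta\in(0,1)$ and a sequence $\delta_n\to0$.

\medskip\noindent\A1 \textbf{Prior mass.} There is a probability $\rho$ on $\Theta$ such that
\[
\int K(\po,\pt)\,d\rho+K(\rho,\Pi)\le n\epsilon_n^2,\qquad \int V_{m,0}(\po,\pt)\,d\rho\le C_0(n\epsilon_n^2)^{m/2}.
\]

\noindent\A2 \textbf{Upper comparison, in mean.} For $k\le k_n$, $\theta\in\Theta_k(Q)$ and $x>0$, if $u$ is uniform on the centred cube of side $x/\sqrt k$ in $\R^k$, then $\E\,d_n^2(\theta,\theta+u)\le Dx^2$.

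\medskip\noindent\A3 \textbf{Lower comparison, in volume.} For $k\le k_n$ and $r\ge n^{-1/2}$, the set $B_k(r)$ can be covered by $\exp(Dk+\delta_nnr^2)$ cubes of side $r/\sqrt k$.

\medskip\noindent\A4 \textbf{Tests.} For each $\theta_1\in\Theta_{k_n}(Q)$ there is a test $\phi$ such that $\Eo\phi\le e^{-c_1nd_n^2(\theta_0,\theta_1)}$, and $\E_\theta^{(n)}(1-\phi)\le e^{-c_2nd_n^2(\theta_0,\theta_1)}$ for all $\theta\in\Theta_{k_n}(Q)$ with $d_n(\theta,\theta_1)\le\zeta d_n(\theta_0,\theta_1)$.

\medskip\noindent\A5 \textbf{On the prior.} We have $\sum_{k>k_n}\pi(k)+\max_{k\le k_n}\Pi_k(\|\theta\|_2>n^Q)\le e^{-3n\epsilon_n^2}$, and one of the following holds:
\[
\text{(a)}\quad k_n\le C_0n\epsilon_n^2,\qquad\qquad\text{(b)}\quad \max_{k\le k_n}\Big(\pi(k)\prod_{j\le k}\omega_{j,n}\Big)^{1/k}\longrightarrow0 .
\]

\begin{rem}\noindent
\begin{itemize}
\item Condition \A1 follows, with $\epsilon_n$ multiplied by a constant, from the usual lower bound on the prior mass of a Kullback-Leibler neighbourhood: take for $\rho$ the prior conditioned on it. It therefore holds under the assumptions of AGR, by their Lemma~3. For a product measure $\rho=\otimes_{j\le k}\rho_j$ on $\Theta_k$ we shall use
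\begin{equation}\label{eq:pen}
K(\rho,\Pi)\le\log\frac1{\pi(k)}+\sum_{j\le k}K(\rho_j,G_j).
\end{equation}
\item Conditions \A2 and \A3 are not among those of AGR. They hold if $d_n$ is equivalent to the $l^2$ norm, but they are much weaker. We verify them for the Hellinger distance in dimensions up to $n^\gamma$, for any $\gamma<1$.
\item In \A4 the two errors have separate exponents. Only $c_2$ enters the sharp constant.
\item The priors of AGR satisfy \A5(a) when $L$ is bounded away from zero. Condition \A5(b) allows heavier tails for $\pi$, and $L\to0$ in particular. Neither case requires $G_j$ to have a bounded density.
\end{itemize}
\end{rem}

\subsection{Results}

\subsubsection{Concentration}

\begin{thm}\label{thm:main}
Assume \A1--\A5. Then
\[
\Eo\,\Pi\big(\theta:\ d_n^2(\theta,\theta_0)>M\epsilon_n^2\,\big|\,X^n\big)=\mathcal O\big((n\epsilon_n^2)^{-m/2}\big)
\]
for $M$ large enough under \A5{\rm(a)}, and for every $M>1/c_2$ under \A5{\rm(b)}. The bound depends only on the constants and sequences in the assumptions.
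\end{thm}

The proof uses the testing approach of \citet{GGV} and \citet{GV}. Large models are discarded through their small prior mass near the truth, as in \citet{GLV} and \citet{RS20}. The next result shows that the first factor in (\ref{eq:agr}) cannot be removed under the original assumptions.

\begin{prop}\label{prop:counter}
Let $\pi(k)=2^{-k}$, $G_j=\mathcal N(0,1)$, $\theta_0=(1/j)_{j\ge1}$ and $\epsilon_n=n^{-1/3}$. There are Gaussian models and semimetrics $d_n$ which satisfy all the conditions of Theorem~1 of AGR, with $L=1$, and for which
\[
\Eo\,\Pi\big(\theta:\ d_n^2(\theta,\theta_0)\ge\tfrac13\epsilon_n^2\log n\,\big|\,X^n\big)\longrightarrow1 .
\]
\end{prop}

\subsubsection{Adaptation}

Fix $0<\beta_1\le\beta_2$. For $0<\tau\le1$ define the probability density
\[
g_\tau(x)=c_\tau\,\frac{\tau\,e^{-|x|}}{(\tau+|x|)^2},\qquad x\in\R ,
\]
where $1/2\le c_\tau\le e$. We consider three sieve priors, each with an associated penalty $\lambda_n$.

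\begin{itemize}
\item[\textbf{P1}] ($\lambda_n=\log n$.) The law $G_j$ has density $g(\cdot/\tau_j)/\tau_j$, with $\tau_j=\tau_0j^{-q}$ and $0\le q<\beta_1+1/2$. For positive constants $a_i$ and some $\alpha\in(0,2]$,
\[
a_1e^{-a_2|x|^\alpha}\le g(x)\le a_3e^{-a_4|x|^\alpha},\qquad k^{1-o(1)}\le\log\frac1{\pi(k)}\le a_5k\log(k+1).
\]
\item[\textbf{P2}] ($\lambda_n=\log\log n$.) The law $\pi$ is geometric and every $G_j$ has density
\[
g=\sum_{l\ge2}w_l\,g_{e^{-l}},\qquad w_l\propto\frac1{l\log^2l}.
\]
\item[\textbf{P3}] ($\lambda_n=1$.) The law $\pi$ is geometric and every $G_j$ has density $g_{1/\sqrt n}$.
\end{itemize}
Prior P1 covers the usual Gaussian and Laplace choices, with any slowly varying $L\le\log$. Priors P1 and P2 are fixed, whereas P3 depends on $n$.

Let $\mathcal C_\beta\subset\Theta_\beta(L_0)$. We make the following assumption on the model, with constants uniform over $\beta\in[\beta_1,\beta_2]$ and $\theta_0\in\mathcal C_\beta$.

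\medskip\noindent$\boldsymbol H$\quad Conditions \A2--\A4 hold for every $Q>0$ and $k_n=\lfloor n^\gamma\rfloor$, for every $\gamma<1$. For each $k\le n$ there is $\theta^*\in\Theta_k$, with $|\theta_j^*|\le|\theta_{0j}|$ for all $j$, such that
\begin{equation}\label{eq:approx}
\int\big\{K(\po,\pt)+V_{2,0}(\po,\pt)\big\}\,d\rho_{\theta^*,k}(\theta)\le C\,(nk^{-2\beta}+k).
\end{equation}

\begin{thm}\label{thm:adapt}
Under $\boldsymbol H$, for each of the priors {\rm P1, P2, P3} and for $M$ large enough,
\[
\sup_{\beta_1\le\beta\le\beta_2}\ \sup_{\theta_0\in\mathcal C_\beta}\Eo\,\Pi\Big(\theta:\ d_n(\theta,\theta_0)>M\Big(\frac{\lambda_n}{n}\Big)^{\beta/(2\beta+1)}\,\Big|\,X^n\Big)\longrightarrow0 .
\]
\end{thm}

\begin{rem}
Prior P2 does not involve $\beta_1$, $\beta_2$ or $L_0$. Its mixture over scales is of the kind used by \citet{Rob} in connection with the law of the iterated logarithm. It replaces the BIC penalty by that of \citet{HQ}. For two nested parametric models, a related $\log\log n$ price is obtained by \citet{PG} with the switch distribution.
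\end{rem}

\subsection{Examples}

In both examples $(\psi_j)$ is the trigonometric system on $[0,1]$, so that $\sum_{j\le k}\psi_j^2\le2k$, and $f_\theta=\sum_j\theta_j\psi_j$. We take for $d_n$ the Hellinger distance $h$ between the laws of one observation, $h^2(p,p')=\int(\sqrt p-\sqrt{p'})^2$, and
\[
\mathcal C_\beta=\{\theta_0\in\Theta_\beta(L_0):\ \|f_{\theta_0}\|_\infty\le M_1\}.
\]
The bound on $f_{\theta_0}$ is automatic when $\beta>1/2$, and $M_1$ is not used by the prior. We check $\boldsymbol H$ for arbitrary $\beta_1>0$, so that Theorem~\ref{thm:adapt} applies.

In i.i.d.\ models, \A4 holds for $h$ with universal constants \citep[Lemma~2]{GV}. For $\theta^*$ we take the coefficients of the de la Vall\'ee Poussin mean of $f_{\theta_0}$ of highest order that belongs to $\Theta_k$. This mean multiplies the coefficients by numbers in $[0,1]$, preserves a fixed fraction of the first $k$ of them when $k$ is large, and has norm at most $3$ on $L^\infty$. Hence $v=f_{\theta^*}-f_{\theta_0}$ satisfies
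\begin{equation}\label{eq:vp}
\|v\|_\infty\le4M_1,\qquad\|v\|_2^2\le Ck^{-2\beta}.
\end{equation}
We write $\|w\|_*^2=\int_0^1\min(w^2,1)$.

\subsubsection{Density}

The observations are i.i.d.\ with density $p_\theta=\exp(f_\theta-c(\theta))$, and the constant function is left out of the basis. For any $\theta,\theta'$ and $w=f_{\theta'}-f_\theta$,
\begin{equation}\label{eq:kl}
h^2(p_\theta,p_{\theta'})\le K(p_\theta,p_{\theta'})=\log\int p_\theta e^w-\int p_\theta w\le\int p_\theta\,(e^w-1-w).
\end{equation}
If $u$ is uniform on $[-\sigma,\sigma]^k$, Hoeffding's lemma gives $\E e^{f_u(y)}\le e^{k\sigma^2}$ at every point $y$. By (\ref{eq:kl}), $\E h^2(p_\theta,p_{\theta+u})\le e^{k\sigma^2}-1$. Since also $h^2\le2$, \A2 follows. Next, $e^{-2M_1}\le p_{\theta_0}\le e^{2M_1}$. With $\sigma=n^{-1/2}$ and $k\le n$, (\ref{eq:vp}) and (\ref{eq:kl}) give
\[
\E K(p_{\theta_0},p_{\theta^*+u})\le\int p_{\theta_0}\big(e^{v+k/n}-1-v\big)\le C\big(\|v\|_2^2+k/n\big).
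\]
The variance of the log-likelihood ratio of one observation is at most $e^{2M_1}\|v+f_u\|_2^2$, whose mean obeys the same bound. This proves (\ref{eq:approx}).

For \A3, let $w=\log(p_\theta/p_{\theta_0})$. As $|1-e^{y/2}|\ge\min(|y|,1)/3$,
\begin{equation}\label{eq:hlow}
h^2(p_{\theta_0},p_\theta)=\int p_{\theta_0}(1-e^{w/2})^2\ge\tfrac19e^{-2M_1}\|w\|_*^2 .
\end{equation}
For $\theta\in\Theta_k(Q)$ we have $|c(\theta)|\le\|f_\theta\|_\infty\le\sqrt{2k}\,n^Q$. Apply Lemma~\ref{lem:cover} to the functions $1,\psi_1,\dots,\psi_k$ and the vectors $(-c(\theta),\theta)$, with $f=\log p_{\theta_0}$, $R=n^{Q+1}$ and radius $3e^{M_1}r$. Project the cubes on $\Theta_k$ and divide each into $\lceil3e^{M_1}\rceil^k$ smaller ones. This gives \A3 with $\delta_n=Ck_n\log n/n$.

\subsubsection{Regression}

We observe i.i.d.\ pairs $(T_i,Y_i)$ with $Y_i=f_\theta(T_i)+\xi_i$, where $T_i$ is uniform on $[0,1]$ and $\xi_i$ is an independent standard Gaussian variable. The basis now includes the constant function. For $w=f_{\theta'}-f_\theta$,
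\[
\tfrac15\|w\|_*^2\le h^2=2\int(1-e^{-w^2/8})\le\tfrac14\|w\|_2^2 .
\]
The upper bound gives \A2, and the lower bound gives \A3 by Lemma~\ref{lem:cover}. For one observation, $K=\frac12\int w^2$ and $V_{2,0}\le\int w^2+\frac14\int w^4$. For $w=v+f_u$, with $u$ uniform on $[-n^{-1/2},n^{-1/2}]^k$, we have $\E\int w^4\le C\{\|v\|_2^2+(k/n)^2\}$ by (\ref{eq:vp}). Hence (\ref{eq:approx}) holds.

\section{Application to the white noise model}\label{sec:wn}

We now observe $X_j^n=\theta_{0j}+n^{-1/2}\xi_j$, $j\ge1$, with independent standard Gaussian $\xi_j$, and $d_n$ is the $l^2$ distance. Conditions \A2 and \A3 hold in every dimension, the latter by comparison of volumes. Moreover
\[
2K(\po,\pt)=V_{2,0}(\po,\pt)=n\|\theta-\theta_0\|_2^2 .
\]
For $\zeta<1/2$, the test that rejects when $\langle X^n-\theta_0,\theta_1-\theta_0\rangle>\zeta\|\theta_1-\theta_0\|_2^2$ satisfies \A4 with $c_1=\zeta^2/2$ and $c_2=(1-2\zeta)^2/2$. Thus $\boldsymbol H$ holds with $\mathcal C_\beta=\Theta_\beta(L_0)$ and $\theta^*=\theta_{0k}$. Under \A5(b), Theorem~\ref{thm:main} holds for every $M>2$.

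Given radii $r_n$, consider
\[
\inf_{\theta_0\in\Theta_\beta(L_0)}\Eo\,\Pi\big(d_n(\theta,\theta_0)\le r_n\,\big|\,X^n\big).
\]
We say that $\Pi$ \emph{attains} $r_n$ on $\Theta_\beta(L_0)$ if this quantity tends to $1$, and that $\Pi$ \emph{misses} $r_n$ if its lower limit is $0$. For $s>0$ define
\[
R_n^2(\beta,L_0,s)=\{(2\beta+1)L_0\}^{\frac1{2\beta+1}}\Big(\frac{2s\log\log n}{n}\Big)^{\frac{2\beta}{2\beta+1}} .
\]
For $S\subset(0,\infty)$, let $\dim S$ be the packing dimension of $S$. This is the infimum of the numbers $s$ such that $S$ is a countable union of bounded sets of upper box dimension at most $s$ \citep[Chapter~3]{Fal}. An interval has dimension $1$, and a set of dimension less than $1$ is Lebesgue null.

\subsection{Adaptation with an exact constant}

\begin{thm}\label{thm:upper}
Let $S\subset(0,\infty)$.
\begin{itemize}
\item[\rm(i)] Prior {\rm P2} attains $R_n(\beta,L_0,s)$ on $\Theta_\beta(L_0)$ for all $\beta>0$, $L_0>0$ and $s>1$.
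\item[\rm(ii)] If $s>\dim S$, some fixed sieve prior attains $R_n(\beta,L_0,s)$ on $\Theta_\beta(L_0)$ for all $\beta\in S$ and $L_0>0$.
\item[\rm(iii)] If $S$ is countable, some fixed sieve prior attains $M(\beta,L_0)\,n^{-\beta/(2\beta+1)}$ on $\Theta_\beta(L_0)$ for all $\beta\in S$ and $L_0>0$, with finite constants $M(\beta,L_0)$.
\end{itemize}
\end{thm}

\subsection{Lower bound}

The three statements of Theorem~\ref{thm:upper} are sharp. In the next result $\pi$ and the $G_j$ are arbitrary. We even allow $\pi$ to charge $k=\infty$, provided that $\Pi(l^2)=1$, so every product prior on $l^2$ is covered.

\begin{thm}\label{thm:lower}
Let $\Pi$ be a fixed sieve prior.
\begin{itemize}
\item[\rm(i)] For $s>0$, let $S_s$ be the set of $\beta>0$ such that, for some $L_0$, $\Pi$ does not miss $R_n(\beta,L_0,s)$ on $\Theta_\beta(L_0)$. Then $\dim S_s\le s$. In particular, for Lebesgue almost every $\beta$, $\Pi$ misses $R_n(\beta,L_0,s)$ for all $L_0>0$ and all $s<1$.
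\item[\rm(ii)] For all $\beta$ outside a countable set, $\Pi$ misses $Mn^{-\beta/(2\beta+1)}$ on $\Theta_\beta(L_0)$ for all $M$ and $L_0$.
\end{itemize}
\end{thm}

Hence $\dim S$ is exactly the infimum of the values of $s$ that a fixed sieve prior can attain simultaneously over $S$. The order of the lower bound carries over to density estimation, under conditions that P2 satisfies.

\begin{prop}\label{prop:density}
In the density model with the Hellinger distance, let $\Pi$ be a fixed sieve prior with $\pi(1)>0$, $\pi(k)\le Ce^{-bk}$ and $G_1([-x,x])\ge bx$ for small $x$, where $b>0$. For all $\beta>1/2$ outside a set of dimension $0$, $\Pi$ misses every radius $r_n=o\big((\log\log n/n)^{\beta/(2\beta+1)}\big)$ on every $\Theta_\beta(L_0)$.
\end{prop}

\begin{rem}
An exceptional set of $\beta$ is unavoidable by Theorem~\ref{thm:upper}, and P3 shows that the prior has to be fixed. Independence is also essential. If in P2 one index $l$ were drawn for all the coefficients, the cost $\log(1/w_l)$ would be paid once rather than $k$ times. Sharing a scale in this way is the mechanism behind the block prior of \citet{GZ}. We obtain the exact constant only in the white noise model, and the lower bound for densities only for $\beta>1/2$. The autoregression example and the pointwise loss of AGR are not treated here.
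\end{rem}

\appendix
\section{Appendix}

Write $Z_n=\int(\pt/\po)\,d\Pi$. By Fubini's theorem, for every event $E$ and every $z>0$,
\begin{equation}\label{eq:markov}
\Eo\,\Pi(E|X^n)\le\p_0^{(n)}(Z_n<z)+\Pi(E)/z .
\end{equation}
By Jensen's inequality, for every probability $\rho$ with $K(\rho,\Pi)<\infty$,
\begin{equation}\label{eq:jensen}
\log Z_n\ge\int\log(\pt/\po)\,d\rho-K(\rho,\Pi).
\end{equation}

\subsection{Three technical lemmas}

\begin{lem}\label{lem:tests}
Under \A2--\A4 there is a constant $A\ge1$ with the following property. For large $n$ and every $r>0$, there is a test $\phi_n$ such that $\Eo\phi_n\le Ce^{-c_1nr^2/4}$, and $\E_\theta^{(n)}(1-\phi_n)\le e^{-c_2nr^2}$ whenever $k\le k_n$, $\theta\in\Theta_k(Q)$ and $d_n^2(\theta,\theta_0)>\max(r^2,Ak/n)$.
\end{lem}

\begin{proof}
Let $y\ge n^{-1/2}$, and let $\theta^{(1)},\dots,\theta^{(N)}\in B_k(2y)$ have mutual distances larger than $\zeta y$. Put $x=\zeta y/\sqrt{8D}\le y$. By \A2 and Markov's inequality, at least half of the cube of side $x/\sqrt k$ centred at $\theta^{(i)}$ is within $d_n$-distance $\zeta y/2$ of $\theta^{(i)}$. These $N$ sets are disjoint. They lie in the union of the cubes given by \A3 for $B_k(2y)$, enlarged to side $3y/\sqrt k$. Comparing volumes,
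\[
N\le2(3y/x)^k\exp(Dk+4\delta_nny^2)\le\exp(D'k+4\delta_nny^2),\qquad D'=D+\log(6\sqrt{8D}/\zeta).
\]
Take $A=\max(1,4D'/c_1)$, $r_k^2=\max(r^2,Ak/n)$, and $n$ so large that $4\delta_n\le c_1/4$. Then $N\le e^{c_1ny^2/2}$ for $y\ge r_k$.

For each $k\le k_n$ and each $y=2^lr_k$, $l\ge0$, choose a maximal set of points with mutual distances larger than $\zeta y$ in $B_k(2y)\setminus B_k(y)$. Let $\phi_n$ be the supremum of the tests of \A4 at all these points. Maximality gives the bound on the second error. The first error is at most
\[
\sum_{k\le k_n}\sum_{l\ge0}e^{-c_14^lnr_k^2/2}\le2\sum_{k\le k_n}e^{-c_1nr_k^2/2}\le2e^{-c_1nr^2/4}\sum_{k\ge1}e^{-D'k}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:cover}
Let $\psi_1,\dots,\psi_k$ be orthonormal in $L^2[0,1]$, with $\sum_j\psi_j^2\le2k$. Let $f$ be a measurable function, $R,r>0$ and $H=\sqrt{2k}\,(2R+r)$. The set
\[
E=\{\theta\in\R^k:\ \|\theta\|_2\le R,\ \|f_\theta-f\|_*\le r\}
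\]
can be covered by $\exp\{20k+18kr^2\log(1+H/r)\}$ cubes of side $r/\sqrt k$.
\end{lem}

\begin{proof}
We first show that, for any measurable $U:\R\to[0,\infty]$,
\begin{equation}\label{eq:bl}
\int_{\R^k}\exp\Big\{-\int_0^1U(f_\theta)\sum_j\psi_j^2\Big\}d\theta\le\frac1{\sqrt{k!}}\Big(\int_\R e^{-U}\Big)^k .
\end{equation}
This is a form of the continuous Brascamp-Lieb inequality \citep[see][]{Bar}, and it has a short proof. Let $\Delta(x)=\det(\psi_j(x_i))_{i,j\le k}$. By orthonormality, $\Delta^2/k!$ is a probability density on $[0,1]^k$, and each of its marginals is $k^{-1}\sum_j\psi_j^2$. By Jensen's inequality, the integrand on the left of (\ref{eq:bl}) is at most the mean of $\prod_ie^{-U(f_\theta(x_i))}$ under this density. The linear map $\theta\mapsto(f_\theta(x_i))_{i\le k}$ has Jacobian $|\Delta(x)|$. Integrating in $\theta$ therefore gives $(\int e^{-U})^k\int|\Delta|/k!$, and $\int|\Delta|\le\sqrt{k!}$ by the Cauchy-Schwarz inequality.

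The functional $\|\cdot\|_*$ satisfies the triangle inequality and is at most $\|\cdot\|_2$. Fix $\theta'\in E$ and a grid of cubes of side $r/\sqrt k$. The cubes that meet $E$ are contained in $\theta'+E'$, where
\[
E'=\{\theta:\ \|\theta\|_2\le2R+r,\ \|f_\theta\|_*\le3r\}.
\]
On $E'$ we have $|f_\theta|\le H$. Set $U(y)=y^2/r^2$ for $|y|\le\min(1,H)$, $U(y)=\log(1+H/r)$ for $1<|y|\le H$, and $U(y)=\infty$ for $|y|>H$. Then $\int e^{-U}\le\sqrt\pi\,r+2r\le4r$. For $\theta\in E'$, the set $\{|f_\theta|>1\}$ has measure at most $9r^2$, so
\[
\int_0^1U(f_\theta)\sum_j\psi_j^2\le18k\{1+r^2\log(1+H/r)\}.
\]
By (\ref{eq:bl}), the volume of $E'$ is at most $(4r)^k(k!)^{-1/2}\exp\{18k+18kr^2\log(1+H/r)\}$. Divide by $(r/\sqrt k)^k$ and use $k^k\le e^kk!$.
\end{proof}

\begin{lem}\label{lem:mass}
Let $\theta_0\in\Theta_\beta(L_0)$, $k\le J$, and $\theta^*\in\Theta_k$ with $|\theta_j^*|\le|\theta_{0j}|$. Suppose that for $j\le J$ the density of $G_j$ is at least $w\,g_{\tau_j}$, where $\tau_j\le1$ is within a factor $e$ of $n^{-1/2}$ or of $j^{-\beta-1/2}$. Then
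\[
K(\rho_{\theta^*,k},\Pi)\le\log\frac1{\pi(k)}+k\log\frac1w+CJ\big(1+|\log(nJ^{-2\beta-1})|\big),
\]
where $C$ depends only on $L_0$ and on an upper bound for $\beta$.
\end{lem}

\begin{proof}
Let $\sigma=n^{-1/2}$. The $j$th marginal $\rho_j$ of $\rho_{\theta^*,k}$ has density $1/(2\sigma)$ on an interval where $|x|\le|\theta_{0j}|+\sigma\le\sqrt{L_0}+1$. Hence
\begin{align*}
K(\rho_j,G_j)&\le\log\frac1w+C+\log\frac{(\tau_j+\sigma+|\theta_{0j}|)^2}{\sigma\tau_j}\\
&\le\log\frac1w+C+|\log(\tau_j\sqrt n)|+\log(1+n\theta_{0j}^2).
\end{align*}
For $j\le J$,
\begin{align*}
|\log(\tau_j\sqrt n)|&\le1+(\beta+\tfrac12)\log(J/j)+\tfrac12|\log(nJ^{-2\beta-1})|,\\
\log(1+n\theta_{0j}^2)&\le2\beta\log(J/j)+\log\{1+n\theta_{0j}^2(j/J)^{2\beta}\}.
\end{align*}
We have $\sum_{j\le J}\log(J/j)\le J$. By concavity, the last terms add up to at most $J\log(1+L_0nJ^{-2\beta-1})$. The result follows from (\ref{eq:pen}).
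\end{proof}

\subsection{Theorem \ref{thm:main}}

Let $M>1/c_2$, $r^2=M\epsilon_n^2$, and choose $\eta\in(0,1)$ with $c_2M\ge1+2\eta$. By Jensen's inequality and \A1, the centred $m$th absolute moment of $\int\log(\pt/\po)d\rho$ is at most $C_0(n\epsilon_n^2)^{m/2}$. Thus (\ref{eq:jensen}) and Markov's inequality give
\begin{equation}\label{eq:den}
\p_0^{(n)}\big(Z_n<e^{-(1+\eta)n\epsilon_n^2}\big)\le C_0\eta^{-m}(n\epsilon_n^2)^{-m/2}.
\end{equation}
Regard $k$ as part of the parameter, and split $\{d_n(\theta,\theta_0)>r\}$ into three parts. The first is the one where $k>k_n$ or $\|\theta\|_2>n^Q$; its prior mass is at most $e^{-3n\epsilon_n^2}$. The second is the set handled by the test $\phi_n$ of Lemma~\ref{lem:tests}. The third has prior mass at most
\[
W_n=\sum_{nr^2/A<k\le k_n}\pi(k)\,\Pi_k\big(B_k(\sqrt{Ak/n})\big).
\]
Under \A5(a), this sum is empty once $M\ge AC_0$. Under \A5(b), let $\bar\omega_n\to0$ be the maximum appearing there. By \A3, $B_k(\sqrt{Ak/n})$ is covered by $e^{(D+\delta_nA)k}$ cubes of side $\sqrt{A/n}$. Each has $\Pi_k$-mass at most $\lceil\sqrt A\rceil^k\prod_{j\le k}\omega_{j,n}$. So for large $n$,
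\[
W_n\le\sum_{k>nr^2/A}(C\bar\omega_n)^k\le e^{-3n\epsilon_n^2}.
\]
In both cases, Fubini's theorem bounds the expected posterior mass of $\{d_n(\theta,\theta_0)>r\}$ by
\[
\Eo\phi_n+C_0\eta^{-m}(n\epsilon_n^2)^{-m/2}+e^{(1+\eta)n\epsilon_n^2}\big(e^{-c_2Mn\epsilon_n^2}+2e^{-3n\epsilon_n^2}\big).
\]
The first and last terms are exponentially small in $n\epsilon_n^2$.\qed

\subsection{Proposition \ref{prop:counter}}

Let $j_n=\lfloor n\epsilon_n^2/\log n\rfloor$, as in AGR, $J=\lfloor j_n\log n\rfloor$ and $r_n^2=J\log n/(2n)\sim\frac12\epsilon_n^2\log n$. The Gaussian kernel is positive definite, so there is a map $\Psi$ from $l^2$ to a separable Hilbert space with $\langle\Psi(\theta),\Psi(\theta')\rangle=\exp(-n^4\|\theta-\theta'\|_2^2)$. We observe
\[
F(\theta)=r_n\min\{1,\,n\|\theta-\theta_0\|_{2,j_n}\}\,\Psi(\theta)
\]
in Gaussian white noise of level $n^{-1/2}$, and set $d_n(\theta,\theta')=\|F(\theta)-F(\theta')\|$.

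We check the five conditions of AGR. The first concerns the divergence between $\theta_0$ and its projection on $\Theta_{j_n}$, which is zero because $F$ vanishes at both points. The second asks for bounds on moments of the log-likelihood ratio in an $l^2$ ball of radius $n^{-H_1}$ around this projection. It holds with $H_1=2$, since $\|F\|\le1/n$ on that ball. The third asks that $d_n\le D_0k_n^{D_1}\|\cdot\|_2$, where their $k_n$ is of order $n^{1/3}$. It holds with $D_1=6$, since $F$ is $3n^2$-Lipschitz. The tests are those of Section~\ref{sec:wn}. The conditions on the prior hold with $\tau_j=1$, $\alpha=2$ and $L=1$, because $\theta_0\in l^2$.

Outside $T=\{\|\theta-\theta_0\|_{2,j_n}<1/n\}$ we have $d_n(\theta,\theta_0)=r_n$. For $k<j_n$, $\Pi_k(T)=0$ because $1/j_n>1/n$. For $k\ge j_n$, $\Pi_k(T)\le n^{-j_n}$. Let $Y=\int_{T^c}(\pt/\po)d\Pi_J$. Then $\Eo Y\to1$. Splitting according to whether $\|\theta-\theta'\|_2>1/n$,
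\[
\Eo Y^2=\iint_{T^c\times T^c}e^{nr_n^2\langle\Psi(\theta),\Psi(\theta')\rangle}\,d\Pi_J\,d\Pi_J\le\exp(ne^{-n^2})+e^{nr_n^2}n^{-J}\longrightarrow1 .
\]
So $Y\to1$ in probability, and $Z_n\ge2^{-J-1}$ with probability tending to one. By (\ref{eq:markov}), $\Eo\Pi(T|X^n)\le o(1)+2^{J+1}n^{-j_n}\to0$.\qed

\subsection{Theorem \ref{thm:adapt}}

Let $J=\lceil(n/\lambda_n)^{1/(2\beta+1)}\rceil$ and $\rho=\rho_{\theta^*,J}$, with $\theta^*$ given by $\boldsymbol H$. The integral in (\ref{eq:approx}) is $\mathcal O(J\lambda_n)$. We show that $K(\rho,\Pi)=\mathcal O(J\lambda_n)$ as well.

For P3, apply Lemma~\ref{lem:mass} with $w=1$. For P2, apply it with $\tau_j=e^{-l}$ and $w=w_l$, where $l=\lceil\frac12\log n\rceil$, so that
\begin{equation}\label{eq:w}
\log(1/w)=(1+o(1))\log\log n .
\end{equation}
For P1, the inequality $y^\alpha\le1+y^2$ gives
\[
K(\rho_j,G_j)\le\tfrac12\log n+C+Cj^{2q}(\theta_{0j}^2+1/n).
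\]
Since $2q<2\beta+1$, we have $\sum_{j\le J}j^{2q}\theta_{0j}^2\le L_0J$ and $J^{2q}\le n$ for large $n$. Also $\log(1/\pi(J))=\mathcal O(J\log n)$, and (\ref{eq:pen}) applies.

Thus \A1 holds with $m=2$ and $n\epsilon_n^2=CJ\lambda_n$, which is the stated rate. It remains to check \A5. For $k\le n$, a union bound gives $\Pi_k(\|\theta\|_2>n^Q)\le e^{-n}$ if $Q$ is large enough, since all the $G_j$ have uniformly exponential-type tails. For P3, take for $k_n$ a large multiple of $n\epsilon_n^2$; then (a) holds. For P1 and P2, take $k_n=\lfloor n^\gamma\rfloor$ with $1/(2\beta_1+1)<\gamma<1$, and also $\gamma q<1/2$ for P1. Then $\sum_{k>k_n}\pi(k)\le\exp(-n^{\gamma-o(1)})$, which is small enough. Condition (b) holds because $\max_{j\le k_n}\omega_{j,n}\to0$: for P1 this maximum is at most $Cn^{\gamma q-1/2}$, and for P2 all the $G_j$ are the same atomless law. All bounds are uniform in $\beta\in[\beta_1,\beta_2]$ and $\theta_0\in\mathcal C_\beta$, and Theorem~\ref{thm:main} applies.\qed

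\subsection{Theorem \ref{thm:upper}}

For (i), set $s'=1$. For (ii), choose $s'\in(\dim S,s)$ and write $S=\bigcup_{i\ge1}S^{(i)}$, where each $S^{(i)}$ is nonempty, bounded and of upper box dimension less than $s'$. Then $S^{(i)}$ has a $1/\log(j+2)$-net $T_{ij}\subset S^{(i)}$ with at most $C_i\log^{s'}(j+2)$ points. Give $G_j$ the density
\begin{equation}\label{eq:netprior}
\sum_{i\ge1}\frac{2^{-i}}{|T_{ij}|}\sum_{\beta'\in T_{ij}}g_{j^{-\beta'-1/2}},
\end{equation}
and let $\pi(k)\propto\exp\{-k\log\log\log(k+16)\}$.

Fix $\beta$ and $L_0$, and put
\[
t^2=\frac{2s'\log\log n}{n},\qquad J=\Big\lceil\big\{(2\beta+1)L_0/t^2\big\}^{1/(2\beta+1)}\Big\rceil,
\]
so that $Jt^2\sim R_n^2(\beta,L_0,s')$. In both cases Lemma~\ref{lem:mass} applies with $\log(1/w)\le(s'+o(1))\log\log n$. This follows from (\ref{eq:w}) for (i) and from the choice of the nets for (ii). Moreover $\log(1/\pi(k))=o(J\log\log n)$ for $k\le J$, and $|\log(nJ^{-2\beta-1})|=o(\log\log n)$. Let $b(k)=\sum_{j>k}\theta_{0j}^2$ and $\rho=\rho_{\theta_{0k},k}$. Uniformly in $k\le J$ and $\theta_0\in\Theta_\beta(L_0)$,
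\[
\int K(\po,\pt)d\rho+K(\rho,\Pi)\le\frac n2\{b(k)+kt^2\}+o(nJt^2).
\]
Average $b(k)+kt^2$ over $k=1,\dots,J$ with the weights $\{k^{2\beta}-(k-1)^{2\beta}\}/J^{2\beta}$. The result is at most
\[
\sum_{j\ge1}\theta_{0j}^2\Big(\frac jJ\Big)^{2\beta}+\Big(1+\frac{2\beta J}{2\beta+1}\Big)t^2\le\frac{Jt^2}{2\beta+1}+\Big(1+\frac{2\beta J}{2\beta+1}\Big)t^2=(J+1)t^2 .
\]
So for some $k\le J$, \A1 holds with $m=2$ and $\epsilon_n^2=(\frac12+o(1))R_n^2(\beta,L_0,s')$.

Condition \A5(b) holds with $k_n=\lfloor n^\gamma\rfloor$ and $1/(2\beta+1)<\gamma<1$. For (i) this was shown above. For (ii) the tail bounds are the same, $\pi(k)^{1/k}\to0$ as $k\to\infty$, and $\omega_{1,n}\to0$. Theorem~\ref{thm:main} holds for every $M>2$, and $s>s'$, which proves (i) and (ii).

For (iii), use (\ref{eq:netprior}) with $T_{ij}$ reduced to the $i$th point of an enumeration of $S$, and a geometric $\pi$. At that point Lemma~\ref{lem:mass} applies with $w=2^{-i}$. The proof given for P3 then goes through unchanged.\qed

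\subsection{Theorem \ref{thm:lower}}

The argument compares prior masses, a method for lower bounds due to \citet{Cas}. As the prior is arbitrary, the required lower bound on prior mass must itself be deduced from contraction.

If $\Pi(E)>0$ and $E\subset\{\|\theta-\theta_0\|_2\le R\}$, then (\ref{eq:jensen}) with $\rho=\Pi(\,\cdot\,|E)$ bounds $\log Z_n$ below by $\log\Pi(E)-nR^2/2$ plus a centred Gaussian variable of variance at most $nR^2$. Hence, for $\eta>0$,
\begin{equation}\label{eq:gden}
\p_0^{(n)}\big(Z_n<\Pi(E)e^{-(1+2\eta)nR^2/2}\big)\le e^{-\eta^2nR^2/2}.
\end{equation}

\begin{lem}\label{lem:zero}
Let $0<a<1/2$. If $\liminf_n\Eo\Pi(\|\theta\|_2\le n^{-a}|X^n)>0$ under $\theta_0=0$, then $\Pi(\|\theta\|_2\le n^{-a})\ge\exp(-Cn^{1-2a})$ for large $n$.
\end{lem}

\begin{proof}
Let $m_l=\Pi(\|\theta\|_2\le2^{-al})$. It is positive because the posterior charges these balls. Take $n=2^l$. Apply (\ref{eq:gden}) with $\eta=1/2$ to the ball of radius $R=2^{-a(l-1)}$, and then (\ref{eq:markov}). For some $p>0$ and all large $l$,
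\[
p\le e^{-nR^2/8}+e^{nR^2}m_l/m_{l-1}.
\]
So $m_l\ge\frac p2\exp(-2\cdot2^{l(1-2a)})\,m_{l-1}$ for large $l$. Iterating gives $m_l\ge\exp(-C2^{l(1-2a)})$. For general $n$, use $l=\lceil\log_2n\rceil$.
\end{proof}

Given $\beta$, $L_0$ and an integer $J$, set
\begin{equation}\label{eq:truth}
t^2=\frac{(2\beta+1)L_0}{(J+1)^{2\beta+1}},\qquad\theta_0=(\underbrace{t,\dots,t}_{J},0,\dots),\qquad\Lambda=\frac{nt^2}2,\qquad\nu_J=\frac1J\sum_{j\le J}G_j .
\end{equation}
Then $\theta_0\in\Theta_\beta(L_0)$. For an interval $I$ not containing $0$, let $N_I(\theta)=\#\{j\le J:\theta_j\in I\}$. Truncation can only decrease $N_I$, so by independence
\begin{equation}\label{eq:count}
\Pi(N_I\ge i)\le\sum_{j_1<\dots<j_i\le J}G_{j_1}(I)\cdots G_{j_i}(I)\le\frac{(J\nu_J(I))^i}{i!}\le e^J\nu_J(I)^i .
\end{equation}

\begin{lem}\label{lem:key}
Suppose that the conclusion of Lemma~\ref{lem:zero} holds for some $a>\beta/(2\beta+1)$. Let $\delta\in(0,1)$, $\eta=\delta^2/24$, $\Lambda_0=8(2+1/\eta)/\delta^2$ and $I=[\eta t,2t]$. Along any sequence of pairs $(J,n)$ with $J\to\infty$, $\Lambda_0\le\Lambda\le\log J$ and $\nu_J(I)\le e^{-(1+\delta)\Lambda}$,
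\[
\Eo\,\Pi\big(\|\theta-\theta_0\|_2^2\le(1-\delta)Jt^2\,\big|\,X^n\big)\longrightarrow0 .
\]
\end{lem}

\begin{proof}
Since $n\asymp\Lambda J^{2\beta+1}$, we have $n^{1-2a}=o(J)$. Apply (\ref{eq:gden}) to $E=\{\|\theta\|_2\le n^{-a}\}$, with $R=\sqrt J\,t+n^{-a}$. Here $\Pi(E)\ge e^{-o(J)}$ and $nR^2/2\sim J\Lambda$. Hence $Z_n\ge e^{-(1+3\eta)J\Lambda}$ with probability tending to one. The event $\Omega=\{\|\xi\|_{2,J}^2\le2J\}$ also has probability tending to one.

If $N_I(\theta)=i$, then $\|\theta-\theta_0\|_{2,J}^2\ge(1-\eta)^2(J-i)t^2$. On the ball of the statement this forces $i\ge\delta J/2$. On $\Omega$, the log-likelihood ratio of the first $J$ observations is at most
\[
\frac{\|\xi\|_{2,J}^2}{2\eta}-\frac{(1-\eta)n}2\|\theta-\theta_0\|_{2,J}^2\le\frac J\eta-(1-3\eta)(J-i)\Lambda .
\]
The likelihood ratio of the remaining observations is independent of $\Omega$ and has mean one. By Fubini's theorem and (\ref{eq:count}), the expected posterior mass of the ball is therefore at most
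\[
o(1)+\sum_{\delta J/2\le i\le J}\exp\Big\{(1+3\eta)J\Lambda+\frac J\eta-(1-3\eta)(J-i)\Lambda+J-(1+\delta)i\Lambda\Big\}.
\]
The sum has at most $e^J$ terms, so it is bounded by
\[
\exp\big\{(6\eta-\delta^2/2)J\Lambda+(2+1/\eta)J\big\}\le\exp(-\delta^2J\Lambda/8).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:dim}
Write $I_N(J,\beta)=[N^{-1}J^{-\beta-1/2},NJ^{-\beta-1/2}]$, and let $s>0$. Consider the set of $\beta>0$ for which there is an integer $N\ge3$ such that $\nu_J(I_N(J,\beta))\ge(\log J)^{-s}$ for all $J\ge N$. This set has dimension at most $s$. With $1/N$ in place of $(\log J)^{-s}$, it is countable.
\end{lem}

\begin{proof}
Fix $N$, and let $E_N$ be the corresponding set of $\beta$. Values of $\beta$ at distance at least $3\log N/\log J$ give disjoint intervals, and $\nu_J$ is a probability. In the first case, $E_N$ is thus covered by $(\log J)^s$ intervals of length $6\log N/\log J$, for every $J\ge N$. Its upper box dimension is then at most $s$. In the second case, letting $J\to\infty$ shows that $E_N$ has at most $N$ points. Take the union over $N$.
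\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(i) Let $\beta\in S_s$, with radius $L_0$. We may assume that $\beta$ is not the largest element of $S_s$, since this discards at most one point. Choose $\beta'\in S_s$ with $\beta'>\beta$, and $a$ strictly between $\beta/(2\beta+1)$ and $\beta'/(2\beta'+1)$. As $0$ belongs to every Sobolev ball, Lemma~\ref{lem:zero} applies.

Let $s<s_1<s_2$. In (\ref{eq:truth}) take $n=\lceil2s_1t^{-2}\log\log J\rceil$. Then $\Lambda=s_1\log\log J+o(1)$ and
\[
R_n^2(\beta,L_0,s)/(Jt^2)\longrightarrow(s/s_1)^{2\beta/(2\beta+1)}<1 .
\]
Choose $\delta$ so small that this limit is less than $1-\delta$ and $(1+\delta)s_1<s_2$. The prior does not miss $R_n(\beta,L_0,s)$, so Lemma~\ref{lem:key} implies that for all large $J$,
\[
\nu_J([\eta t,2t])>e^{-(1+\delta)\Lambda}\ge(\log J)^{-s_2}.
\]
Since $t\asymp J^{-\beta-1/2}$, Lemma~\ref{lem:dim} gives $\dim S_s\le s_2$. Let $s_2\downarrow s$. The sets $S_s$ increase with $s$, so their union over $s<1$ is Lebesgue null.

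(ii) Consider the set of $\beta$ for which $\Pi$ does not miss $Mn^{-\beta/(2\beta+1)}$, for some $M$ and $L_0$. Lemma~\ref{lem:zero} applies as above at each of its points except the largest. Take $\delta=1/2$ and $n=\lceil2\Lambda_1t^{-2}\rceil$, where the constant $\Lambda_1\ge\Lambda_0$ is so large that $M^2n^{-2\beta/(2\beta+1)}\le Jt^2/2$ for large $J$. Lemma~\ref{lem:key} gives $\nu_J([\eta t,2t])\ge e^{-2\Lambda_1}$ for all large $J$. The set is countable by Lemma~\ref{lem:dim}.
\end{proof}

\subsection{Proposition \ref{prop:density}}

Suppose that $\beta>1/2$ and that such a radius $r_n$ is not missed on $\Theta_\beta(L_0)$. Fix $s>0$, and use (\ref{eq:truth}) with $n=\lceil2st^{-2}\log\log J\rceil$. Then $r_n^2=o(Jt^2)$ and $\|f_{\theta_0}\|_\infty\le\sqrt2\,Jt\to0$.

Let $\rho$ be $\Pi_1$ conditioned on $|\theta_1|\le t$, so that $K(\rho,\Pi)=\mathcal O(\log J)$. By (\ref{eq:kl}) and the variance bound that follows it, \A1 holds with $m=2$ and $n\epsilon_n^2=C_1J\Lambda$, for a universal constant $C_1$. By (\ref{eq:den}) and (\ref{eq:markov}), any event of prior mass at most $e^{-3C_1J\Lambda}$ has vanishing expected posterior mass. This applies to $\{k>\bar k\}$, where $\bar k=\lceil4C_1J\Lambda/b\rceil$, and $\bar k\ge J$ for large $J$.

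If $\theta\in\Theta_{\bar k}$ and $\|\theta-\theta_0\|_2^2=Jt^2/8$, then $\|f_\theta-f_{\theta_0}\|_\infty^2\le\bar kJt^2\to0$, because $\beta>1/2$. As $f_\theta-f_{\theta_0}$ is orthogonal to the constants, (\ref{eq:hlow}) gives $h^2(p_{\theta_0},p_\theta)\ge Jt^2/C>r_n^2$ for large $J$. The Hellinger distance is nondecreasing along rays from $\theta_0$. Indeed,
\[
\int\sqrt{p_{\theta_0}p_{\theta_0+yu}}=\exp\{\kappa(y/2)-\kappa(y)/2\},\qquad\kappa(y)=\log\int p_{\theta_0}e^{yf_u},
\]
and the exponent is nonincreasing for $y\ge0$ because $\kappa$ is convex. So the Hellinger ball of radius $r_n$ in $\Theta_{\bar k}$ is contained in $\{\|\theta-\theta_0\|_2^2\le Jt^2/8\}$. On this set $N_I\ge J/2$ for $I=[t/2,2t]$, and by (\ref{eq:count}) its prior mass is at most $e^J\nu_J(I)^{J/2}$.

Since $r_n$ is not missed, we must have $\nu_J(I)>e^{-7C_1\Lambda}\ge(\log J)^{-8C_1s}$ for all large $J$. By Lemma~\ref{lem:dim}, the set of such $\beta$ has dimension at most $8C_1s$, and $s>0$ is arbitrary.\qed

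\end{document}
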